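\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\ev}{\mathbf e}

\begin{document}

\title{Bent waveguides with exact disorder immunity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long disordered waveguide normally reflects almost every wave. Sadurn\'i and M\'endez-Berm\'udez found that the lowest band of a guide with randomly oriented right-angle corners is approximately immune to this effect. In this paper we prove that the immunity can be made exact for the full two-dimensional Helmholtz problem. If the arms are long enough, then for every sequence of left and right turns there are exponentially small adjustments, one per arm and one per corner, that remove all backscattering on the whole lowest band. The band then coincides with that of the periodic guide and is purely absolutely continuous, the waves have nearly uniform amplitude, and the conductance equals one for samples of any length. Each adjustment depends essentially on nearby turns only. The same holds for arbitrary sequences of different junctions that share a resonance. We also show that the unadjusted guide does reflect, and we find the leading term of the reflection by one defect.
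\end{abstract}

\maketitle

\section{Introduction}

Carrying a wave along an irregular path without reflection is a basic task in microwave, photonic and electronic design. Periodic structures perform it throughout their bands. In disordered ones, weak reflections accumulate and typically end in Anderson localization [\onlinecite{anderson}]. Reciprocal guides have no universal protection against backscattering [\onlinecite{hu}], so any immunity must come from the particular structure.

Sadurn\'i and M\'endez-Berm\'udez [\onlinecite{source}] proposed one such structure. A right-angle corner traps one mode below the propagation threshold [\onlinecite{schult,exner}], and a chain of corners forms a band. Their simulations showed that this band hardly changes when the turns are chosen at random. They explained this with a nearest-neighbor model in which Z-shaped and U-shaped pairs of corners have couplings with a small relative difference $\epsilon$, obtained numerically. (For the bound states of two bends see also [\onlinecite{twobends}].) This immunity is perturbative, and it concerns chains shorter than a localization length.

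Several other routes to transparency are known. Correlated disorder can remove backscattering at isolated energies [\onlinecite{dimer,narayan}], or in a window of energies at the lowest order in the disorder [\onlinecite{ik,im}]. Higher orders restore a finite localization length in the cases analyzed in [\onlinecite{tessieri}] and in recent work on stealthy media [\onlinecite{vanoni,yuan}]. Walls can be shaped to cancel reflection at finitely many frequencies [\onlinecite{bbn}], and inverse design makes finite samples transparent at a chosen frequency, or nearly so over a range [\onlinecite{horodynski,zhumabay}]. Exact results on a continuum of frequencies exist for special potentials [\onlinecite{kay}], for media with loss and gain [\onlinecite{king}], and for bends filled with graded materials [\onlinecite{roberts}]. They also exist for lattice models in which the transfer matrices commute [\onlinecite{pal}] or the waves vanish on the random sites [\onlinecite{kirsch}]. We know of no published result of this kind for a hollow guide with an arbitrary sequence of turns.

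Here we obtain one by adjusting two numbers per cell: the length of the arm and the size of the corner. We call these adjustments trims. Prescribing couplings through the geometry [\onlinecite{rivera}] and detuning a corner to reduce bending losses [\onlinecite{niko}] are known design ideas, and in a nearest-neighbor model it would suffice to equalize the couplings. The true guide, however, has energy-dependent couplings of every range, which depend on the turns. Transparency then imposes a continuum of conditions. Our main finding is that two real parameters per cell satisfy all of them. Fixing parameters together with the solution by a fixed-point argument follows the spirit of [\onlinecite{bbn}] and of Moser's modifying terms [\onlinecite{moser}].

We define the guides in section II and state the results on spectrum, wavefunctions and conductance in section III. The proofs occupy section IV. Section V contains a summary and the questions left open.

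\section{Definition of our system}

A guide is a chain of cells labeled by $n\in\mathbb Z$. Each cell has two ports of unit width, denoted $-$ and $+$. Arm $n$ is a rectangle of width $1$ and length $\ell_n$ that joins the port $+$ of cell $n$ to the port $-$ of cell $n+1$. If the path crosses itself, the strands are understood to pass over each other without contact. We consider two models.

\subsubsection{Model A}

Each cell is a unit square with ports on two adjacent sides. We put $\sigma_n=0$ if corners $n$ and $n+1$ turn in opposite senses (a Z arm), and $\sigma_n=1$ if they turn in the same sense (a U arm). The sequence $\sigma$ is arbitrary. The reference guide $\sigma\equiv0$ is a periodic staircase. These are the building blocks of [\onlinecite{source}]. Examples without crossings are obtained by directing all horizontal arms to the right and each vertical arm up or down at random.

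To trim a corner, we replace it by its image under $\mathbf x\mapsto\mathbf x+a_nV(\mathbf x)$. Here $V$ is a fixed smooth vector field, supported in a small disc around a point of a smooth piece of wall. On the wall, its outward normal component $V\cdot\nu$ is nonnegative and not identically zero.

\subsubsection{Model B}

The cells are taken from a finite collection of bounded connected Lipschitz domains. Each contains a straight piece of guide behind each port and carries a field $V$ as above. We assume that every cell, when fitted with two semi-infinite arms, has the same ground state energy $E_0<\pi^2$. The shapes and bending angles are otherwise arbitrary. The label $\sigma_n$ specifies cell $n$ and which of the two ways arm $n$ is attached to the next cell. One label is called $0$ and defines the reference guide.

\subsection{Boundary value problem}

We study $H=-\nabla^2$ with Dirichlet conditions on the walls. The threshold of a straight arm is $E_t=\pi^2$. Its transverse modes are $\chi_m(y)=\sqrt2\sin m\pi y$, with decay rates $\kappa_m(E)=(m^2\pi^2-E)^{1/2}$.

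The isolated right-angle corner has exactly one eigenvalue below $E_t$, namely $E_0\approx0.93E_t$ [\onlinecite{schult,exner}]. In either model, let $\phi>0$ be the normalized ground state of an isolated cell with its two semi-infinite arms, and let $c_m^\pm$ be the coefficients of $\phi$ on the ports in the basis $\chi_m$. We write $\kappa_m=\kappa_m(E_0)$ and, using the reference cell,
\begin{equation}
\rho=e^{-\kappa_1L},\qquad \eta=L\rho,\qquad t=2\kappa_1c_1^+c_1^-\rho ,
\end{equation}
where $L$ is the arm length of the reference guide. Note that $c_1^\pm>0$.

In Model A we measure $y$ from the inner vertex, so that $c_m^\pm=c_m$ by symmetry. We set $L_n=L$ and
\begin{equation}
\epsilon=\frac{2\kappa_2c_2^2}{\kappa_1c_1^2}\,e^{-(\kappa_2-\kappa_1)L}.
\label{eps}
\end{equation}
We shall see that $c_2>0$. Since $E_0>0$, we have $\kappa_2>2\kappa_1$ and $\kappa_4>2\kappa_2$, and in particular $\epsilon=o(\rho)$. The quoted value of $E_0$ gives $\kappa_1\approx0.8$ and $\kappa_2\approx5.5$.

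In Model B we set $\epsilon=\eta$ and define nominal lengths $L_n=L+O(1)$ by
\[
2\kappa_1c_1^+(\sigma_n)\,c_1^-(\sigma_{n+1})\,e^{-\kappa_1L_n}=t .
\]

A sample is \emph{finite} if only finitely many $\sigma_n$ differ from $0$. Its two ends, along which the trims will be summable, serve as leads. Inside the lowest band each lead carries one Bloch wave in each direction. The reflection and transmission amplitudes $\mathsf r$ and $\tau$ are read from the asymptotics of a scattering solution, and flux conservation makes them unique. The dimensionless conductance is $T=|\tau|^2=1-|\mathsf r|^2$. With these leads, unlike the wide leads of [\onlinecite{source}], there is no reflection at contacts, and $1-T$ measures the effect of disorder alone.

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $L$, $\sigma$, the site and the quasimomentum, unless indicated.

\section{Results}

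For large $L$ the lowest band of the reference guide is an interval
\begin{equation}
\cB=\{E(k):0\le k\le\pi\},\qquad E(k)=E(-k)=E_0-2t\cos k+O(t\eta),
\label{band}
\end{equation}
where $k$ is the phase advance per cell and $E'(k)>0$ for $0<k<\pi$. This is proved along with the following statements.

\subsection{Results for Model A}

\begin{theorem}
Fix $E_*\in(E_0,E_t)$. There is $L_0$ such that for every $L\ge L_0$ there is a translation-covariant rule $\sigma\mapsto(\ell_n(\sigma),a_n(\sigma))$, which leaves the reference guide unchanged and has the following properties for every $\sigma$.

(a) The trims are small and local:
\begin{gather}
\ell_n=L+\frac{\epsilon}{\kappa_1}\sigma_n+O(\epsilon\eta),\qquad a_n=O(t\epsilon\eta),
\label{size}\\
|\ell_n(\sigma)-\ell_n(\sigma')|+t^{-1}|a_n(\sigma)-a_n(\sigma')|
\le C\epsilon\sum_{j:\,\sigma_j\ne\sigma_j'}2^{-|n-j|}.
\label{local}
\end{gather}

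(b) The spectrum of the trimmed guide in $(-\infty,E_*]$ is exactly $\cB$. It is purely absolutely continuous and has multiplicity two.

(c) For every real $k$, band edges included, there is a bounded solution $\Psi_k$ of energy $E(k)$. On cell $n$ it equals $u_n\phi+O(\rho)$ in the $H^1$ norm, with $|u_n|=1+O(\epsilon)$ for all $n\in\mathbb Z$.

(d) Every finite sample, whatever its length, has
\begin{equation}
T(E)=1\quad\text{for all $E$ in the interior of $\cB$}.
\end{equation}
\end{theorem}

In (c), functions on a trimmed cell are pulled back to the original one. By (b), the low-energy parts of all the trimmed guides are unitarily equivalent. No correlation is imposed on the turns. They may be independent coin tosses, and the theorem holds for every realization.

\subsection{Results for Model B}

The effect does not require the cells to be alike.

\begin{theorem}
In Model B there are $E_*>E_0$ and $L_0$ for which Theorem 1 holds with two changes: (\ref{size}) becomes $\ell_n=L_n+O(\eta)$, $a_n=O(t\eta)$, and (\ref{local}) holds with $\ell_n-L_n$ in place of $\ell_n$.
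\end{theorem}

\subsection{Small effects of missing or inexact trims}

\begin{theorem}
Consider a finite sample of Model A with $L\ge L_0$, at the energy $E(k)$, $0<k<\pi$.

(a) Suppose it is built with parameters $\ell_n',a_n'$ in place of those of Theorem 1, and let
$D=\sum_n(|\ell_n'-\ell_n|+|a_n'-a_n|/t)$. If $D\le C^{-1}\sin k$, then
\[
1-T\le CD^2/\sin^2k .
\]

(b) An untrimmed staircase with a single U arm has, at fixed $k$ and as $L\to\infty$,
\[
1-T=\frac{\epsilon^2}{\sin^2k}\,[1+O_k(\eta)] .
\]
\end{theorem}

Part (b) shows that the untrimmed guide is not exactly immune, even at the center of the band. For an untrimmed sample with $N$ arms of type U, (\ref{local}) gives $D\le C\epsilon N$. Part (a) is then a rigorous form of the approximate immunity found in [\onlinecite{source}], with the explicit $\epsilon$ of (\ref{eps}).

If each trim is computed from the turns within distance $R$ only, setting the other $\sigma_j$ to zero, then (\ref{local}) gives $D\le C\epsilon N2^{-R}$. For a prescribed accuracy it is thus enough to look a distance of order $\log N$ along the guide, and to trim only that far into the leads.

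\section{Theoretical description}

The proof has three steps. 1) We describe one cell by a form acting on its port values. 2) We compute the coupling produced by an arm. 3) We reduce the guide exactly to a chain with couplings of all ranges, and solve for the trims together with a family of purely traveling waves. Both models are treated at once, and $L$ is always taken sufficiently large.

All forms are bilinear and symmetric, without complex conjugation. A form is called invertible if it is so as a map from its space to the dual. We write
$q_E(\psi,\psi')=\int(\nabla\psi\cdot\nabla\psi'-E\psi\psi')$.
Thus $E$ is outside the spectrum of $H$ exactly when $q_E$ is invertible on $H_0^1$.

\subsection{The trapped mode of one cell}

Let $X$ be the space of port values $f=(f_m^-,f_m^+)_{m\ge1}$ with squared norm $\sum_mm(|f_m^-|^2+|f_m^+|^2)$. Separation of variables in the arms shows that the traces of $H_0^1$ functions lie in $X$. Conversely, every $f\in X$ extends boundedly into the cell. One uses the functions $\chi_m(y)\sinh m\pi(x_0-x)/\sinh m\pi x_0$ in a rectangle of depth $x_0$ behind each port. In Model A this rectangle is the square itself.

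With its ports closed by Dirichlet walls, a cell has lowest eigenvalue $2\pi^2$ in Model A. In Model B this eigenvalue exceeds $E_0$ by strict domain monotonicity. There we choose $E_*>E_0$ below all these eigenvalues and below the rest of the spectrum of each isolated junction.

For $E$ near $[0,E_*]$ and small $a$, each $f\in X$ therefore has a unique $H_0^1$ extension that solves the Helmholtz equation in the cell and in the two semi-infinite arms separately. Let $A(E,a)$ be the form $q_E$ evaluated on these extensions. Pulling back to the undeformed cell shows that $A$ is analytic in $(E,a)$. For real $a$, it is invertible exactly when $E$ is not an eigenvalue of the isolated junction.

The eigenvalue $E_0$ is simple and isolated. Hence $A(E_0,0)$ is nonnegative, its kernel is spanned by the trace $c$ of $\phi$, and it is coercive on $X'=c^\perp$. For $|E-E_0|\le\delta$ and $|a|\le\delta$, with $\delta$ small and fixed, the restriction of $A$ to $X'$ has a bounded analytic inverse. We regard it as a map $\cR:X^*\to X'$. The vector $\tilde\ev=c-\cR Ac$ is $A$-orthogonal to $X'$.

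The function $\alpha(E,a)=A(\tilde\ev,\tilde\ev)$ vanishes at $(E_0,0)$, where $\partial_E\alpha=-\int\phi^2=-1$. Therefore, after decreasing $\delta$, we have $\alpha=[E_b(a)-E]\beta(E,a)$ with analytic factors, $\beta\neq0$ and $\beta(E_0,0)=1$. Putting $\ev=\beta^{-1/2}\tilde\ev$ we obtain
\begin{equation}
A(\ev,\ev)=E_b(a)-E,\qquad A(\ev,X')=0,\qquad \ev=c+O(|E-E_0|+|a|).
\label{cell}
\end{equation}
Here $E_b(a)$ is the bound state energy of the trimmed junction. Hadamard's formula [\onlinecite{henrot}] gives
\[
E_b'(0)=-\int_{\rm wall}(\partial_\nu\phi)^2\,V\cdot\nu<0,
\]
because $\partial_\nu\phi\ne0$ by Hopf's lemma. We may thus use $E_b$ as a parameter in place of $a$.

We now check that $c_2>0$ in Model A. Place the square at $(-1,0)\times(0,1)$ with its inner vertex at the origin, and put $\phi_m(x)=\int_0^1\phi\,\chi_m\,dy$ for $x>-1$. Integration by parts gives
\[
-\phi_m''+\kappa_m^2\phi_m=\sqrt2\,m\pi\,\phi(x,0),\qquad\phi_m(-1)=0 .
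\]
The right side is positive for $-1<x<0$ and zero for $x>0$. The decaying solution has
\begin{equation}
c_m=\phi_m(0)=\frac{\sqrt2\,m\pi}{\kappa_m}e^{-\kappa_m}\int_{-1}^0\sinh[\kappa_m(1+x)]\,\phi(x,0)\,dx>0 .
\end{equation}

\subsection{Two connected cells: Z and U arms}

Let $f$ and $f'$ be the values at the two ends of arm $n$. Put $s_n=1$ if the $y$ coordinates of the two ports run in the same direction, and $s_n=-1$ otherwise. In Model A these are the U and Z arms, respectively. We solve the Helmholtz equation in the arm mode by mode, using $\chi_m(1-y)=(-1)^{m+1}\chi_m(y)$. From the resulting contribution to $q_E$ we subtract $\sum_m\kappa_m(E)(f_m^2+f_m'^2)$, which is already included in the forms $A$. What remains is
\begin{equation}
W_n=\sum_{m\ge1}\kappa_m(E)\left\{[\coth(\kappa_m(E)\ell_n)-1](f_m^2+f_m'^2)
-\frac{2s_n^{m+1}f_mf_m'}{\sinh(\kappa_m(E)\ell_n)}\right\}.
\label{arm}
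\end{equation}
For $\ell_n=L+O(1)$, real or complex, this gives
\[
\|W_n\|\le Ce^{-L\,{\rm Re}\,\kappa_1(E)} .
\]
Only the even modes feel the orientation. When $E-E_0=O(t)$, we have $\|W_n\|\le C\rho$, and reversing $s_n$ changes $W_n$ by at most $Ce^{-\kappa_2L}$ in norm. In Model A this change is $O(\epsilon t)$.

\subsection{The exact tight-binding chain}

We perform two Schur (Feshbach) eliminations [\onlinecite{feshbach}]. First, $q_E$ is uniformly coercive on the functions that vanish on all ports. Eliminating them leaves the form $A+W$ on $\ell^2(\mathbb Z;X)$, where $A=\bigoplus_nA(E,a_n)$ and $W=\sum_nW_n$.

Second, for $|E-E_0|\le\delta$ we write the port values of cell $n$ as $u_n\ev_n$ plus an element of $X'$, and eliminate the latter. Let $\ev$ and $\cR$ act cell by cell. By (\ref{cell}), the port values are then $Pu$ and the remaining equation is $Mu=0$, where
\begin{equation}
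P=\sum_{r\ge0}(-\cR W)^r\ev,\qquad -tM={\rm diag}\,[E_b(a_n)-E]+\ev^TWP .
\label{schur}
\end{equation}
The series converges since $W$ is small. Its entries decay exponentially because $W$ couples only neighboring cells. Denote by $\Psi[u]$ the extension of $Pu$ to the guide.

These eliminations have three consequences. The energy $E$ is outside the spectrum of $H$ exactly when $M$ is invertible on $\ell^2(\mathbb Z)$. A bounded solution of $Mu=0$ gives a bounded solution $\Psi[u]$ of the Helmholtz problem. Finally, for real $\xi,\xi'\in L^2$ of bounded support,
\begin{equation}
\int\xi\,(H-E)^{-1}\xi'=-t^{-1}b_\xi^TM^{-1}b_{\xi'}+(\text{a function analytic in }|E-E_0|<\delta),
\label{res}
\end{equation}
where $b_\xi\in\ell^1$ is analytic in $E$ and is defined by $b_\xi^Tu=\int\xi\,\Psi[u]$.

We introduce scaled variables $\lambda,v_n,h_n$ through
\begin{equation}
E=E_0-t\lambda,\qquad E_b(a_n)=E_0-tv_n,\qquad \ell_n=L_n-h_n/\kappa_1 ,
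\label{scaled}
\end{equation}
and we fix $\theta=1/100$.

\begin{lemma}
There is a constant $\Lambda\ge10$ with the following properties.

(i) For real $|v_n|,|h_n|\le1$, all the spectrum of $H$ in $(-\infty,E_*]$ has $|\lambda|<\Lambda$.

(ii) For complex $|\lambda|\le\Lambda$ and $|v_n|,|h_n|\le1$,
\begin{equation}
(Mu)_n=(v_n-\lambda)u_n+e^{h_n}u_{n+1}+e^{h_{n-1}}u_{n-1}+(Ku)_n,\qquad K=\sum_{r\ge1}K^{(r)} .
\label{chain}
\end{equation}
Each $K^{(r)}$ is symmetric, analytic, translation covariant and real for real arguments. The entry $K^{(r)}_{nj}$ vanishes if $|n-j|>r$, and depends only on $\lambda$ and on $(\sigma_i,v_i,h_i)$ with $|i-n|\le r$. Moreover,
\begin{equation}
|K_{nj}^{(r)}|\le C\eta\theta^r,\qquad |K_{nj}^{(r)}(\sigma)-K_{nj}^{(r)}(\sigma')|\le C\epsilon\theta^r .
\label{K}
\end{equation}

(iii) In Model A, at $v=h=0$,
\[
K^{(r)}_{nj}(\sigma)-K^{(r)}_{nj}(0)=\delta_{r1}\,\epsilon\,(\sigma_n\delta_{j,n+1}+\sigma_{n-1}\delta_{j,n-1})+O(\epsilon\eta\theta^r).
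\]
\end{lemma}

\begin{proof}
(i) We have $H\ge0$. For $E\in[0,E_*]$ with $|E-E_0|\ge\delta$, the inverse of $A(E,0)$ is uniformly bounded, while $a_n$ and $W$ tend to zero as $L\to\infty$. So $A+W$ is invertible. For real $|E-E_0|\le\delta$, (\ref{schur}) gives
\[
\|tM-(E-E_0)\|\le t+Ce^{-\kappa_1(E)L}.
\]
The right side is always smaller than $1/L$, and it is at most $C't$ if $|E-E_0|\le1/L$. Any $\Lambda>\max(C',10)$ will do.

(ii) Let $K^{(r)}$ collect the terms of (\ref{schur}) with $r$ factors $W$, with the explicit hoppings in (\ref{chain}) removed when $r=1$. The structural properties follow from this definition. We have $\ev_n=c+O(\rho)$, and the replacement of $\kappa_m(E)$ by $\kappa_m$ changes $e^{-\kappa_m(E)\ell_n}$ by a factor $1+O(\eta)$. By (\ref{arm}) and the definition of $L_n$, the mode $m=1$ contributes $e^{h_n}+O(\eta)$ to $M_{n,n+1}$ at order $r=1$. The higher modes and the diagonal terms contribute $O(\rho)$. For $r\ge2$,
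\[
|K^{(r)}_{nj}|\le C(C\rho)^{r-1}\le C\eta\theta^r .
\]
This proves the first bound in (\ref{K}), and also the second in Model B. In Model A, replacing the factors $W$ one at a time shows that a change of $\sigma$ changes $K^{(r)}_{nj}$ by at most $Cr\epsilon(C\rho)^{r-1}$.

(iii) The last bound settles $r\ge2$. For $r=1$, changing $\sigma_n$ from $0$ to $1$ affects only the bond $(n,n+1)$, by the amount
\[
\frac2t\sum_{m\ \rm even}\frac{\kappa_m(E)\,\ev_m^+\ev_m^-}{\sinh(\kappa_m(E)L)}
=\frac{4\kappa_2c_2^2e^{-\kappa_2L}}{t}\,[1+O(\eta)]=\epsilon\,[1+O(\eta)] .\qedhere
\]
\end{proof}

Keeping only the nearest-neighbor terms $1+\epsilon\sigma_n$ gives the model of [\onlinecite{source}]. We shall keep all of $K$.

\subsubsection{The periodic guide}

To treat all energies at once, we work with functions of $z=e^{ik}$. Let $\cA$ be the Banach algebra of Laurent series $f(z)=\sum_pf_pz^p$ with real coefficients and norm $\|f\|=\sum_p2^{|p|}|f_p|$. Its elements are analytic in the annulus $1/2<|z|<2$, continuous on its closure, and bounded there by their norm.

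A real analytic function bounded by $B$ on the complex disc $|\lambda|<10$ can be evaluated, through its power series, on any $\lambda\in\cA$ with $\|\lambda\|\le5$. The result has norm at most $2B$ and is Lipschitz in $\lambda$ with constant at most $B$. Thus the bounds of Lemma 1 carry over to $\cA$.

Let $K^0$ be the matrix $K$ of the reference guide. By (\ref{K}), the equation
\begin{equation}
\lambda=z+z^{-1}+\sum_jK^0_{0j}(\lambda)z^j
\label{disp}
\end{equation}
is a contraction on the unit ball of $\cA$ around $z+z^{-1}$. From now on $\lambda(z)$ denotes its solution, so that $u_n=z^n$ solves the reference chain.

Since $K^0_{0j}=K^0_{0,-j}$, uniqueness gives $\lambda(1/z)=\lambda(z)$. Hence $\lambda(z)=g(z+1/z)$, where $g$ is analytic inside the ellipse that is the image of $|z|=2$. It is real on the real axis and satisfies $g(\mu)=\mu+O(\eta)$, so $g'=1+O(\eta)$ on compact subsets. This gives the properties (\ref{band}) for $E(k)=E_0-tg(2\cos k)$.

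At a fixed $z$ on the unit circle, any root of (\ref{disp}) with $|\lambda|\le\Lambda$ has $|\lambda|\le3$ and is unique by contraction. So there are no other propagating waves.

\subsubsection{Nonperturbative choice of the trims}

For an arbitrary $\sigma$ we look for a solution at the same energy $\lambda(z)$, of the form
\begin{equation}
u_0=1,\qquad u_{n+1}(z)=z\,e^{w_n(z)}u_n(z),\qquad w_n\in\cA .
\label{ansatz}
\end{equation}
The unknowns are $x_n=(w_n,v_n,h_n)\in\cA\times\mathbb R^2$, with $\|x_n\|=\|w_n\|+|v_n|+|h_n|$. It is essential that $v_n$ and $h_n$ are independent of $z$. The equation $Mu=0$ takes the Riccati form
\begin{equation}
F_n(x,\sigma):=v_n-\lambda(z)+ze^{h_n+w_n}+z^{-1}e^{h_{n-1}-w_{n-1}}+\sum_jK_{nj}\frac{u_j}{u_n}=0 .
\label{ric}
\end{equation}
If all $\|w_i\|\le1$, then $\|u_j/u_n\|\le6^{|j-n|}$, so the sum converges in $\cA$. By (\ref{disp}), $F(0,0)=0$. The linear part of the explicit terms is
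\[
(\cL x)_n=v_n+z(h_n+w_n)+z^{-1}(h_{n-1}-w_{n-1}).
\]
The next lemma is the reason why two trims per cell suffice.

\begin{lemma}
For every bounded sequence $f_n\in\cA$, the equation $\cL x=f$ has exactly one bounded solution, and
$\|x_n\|\le C\sum_j4^{-|n-j|}\|f_j\|$.
\end{lemma}

\begin{proof}
The coefficient of $z^p$ in the equation at site $n$ reads
\[
w_{n,p-1}-w_{n-1,p+1}+\delta_{p0}v_n+\delta_{p1}h_n+\delta_{p,-1}h_{n-1}=f_{n,p}.
\]
We iterate the equations with $p\ge2$ to the left, and those with $p\le-2$ to the right. The remainders tend to zero, because a bounded solution has $|w_{n,p}|\le C2^{-|p|}$. These equations are therefore equivalent to
\begin{equation}
w_{n,p}=\sum_{i\ge0}f_{n-i,\,p+1+2i}\quad(p\ge1),\qquad
w_{n,p}=-\sum_{i\ge0}f_{n+1+i,\,p-1-2i}\quad(p\le-1).
\label{w}
\end{equation}
Three equations per site remain, $p=0,\pm1$, for the three unknowns $w_{n,0},v_n,h_n$:
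\begin{align*}
v_n&=f_{n,0}-w_{n,-1}+w_{n-1,1},\\
h_n+w_{n,0}&=f_{n,1}+w_{n-1,2},\\
h_n-w_{n,0}&=f_{n+1,-1}-w_{n+1,-2}.
\end{align*}
They have a unique solution. Finally, (\ref{w}) gives
\[
\sum_{p\ne0}2^{|p|}|w_{n,p}|\le\sum_{i\ge0}2^{-1-2i}\,(\|f_{n-i}\|+\|f_{n+1+i}\|),
\]
and the estimate follows.
\end{proof}

Put $\cN=F-\cL$. Let $d_j=1$ if $\sigma_j\ne\sigma_j'$ and $d_j=0$ otherwise. On the ball $\sup_n\|x_n\|\le\varrho\le1/2$ we have
\begin{equation}
\|\cN_n(x,\sigma)-\cN_n(x',\sigma')\|\le C\sum_j4^{-|n-j|}\big[(\varrho+\eta)\|x_j-x_j'\|+\epsilon d_j\big].
\label{lip}
\end{equation}
Indeed, the exponentials in (\ref{ric}) minus their linear parts have Lipschitz constant $O(\varrho)$. The contribution of $K^{(r)}$ involves only sites within distance $r$ of $n$. By (\ref{K}) and Cauchy's estimate, its derivative with respect to any $x_j$ is at most $C\eta(2r+1)(6\theta)^r$. Its change with $\sigma$ is at most $C\epsilon(2r+1)(6\theta)^r$. Summation over $r\ge|n-j|$ gives (\ref{lip}).

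Take $\varrho=C_1\epsilon$ with $C_1$ a large constant. Since $\cN(0,0)=0$ and $\epsilon\le\eta$, Lemma 2 and (\ref{lip}) show that
\[
x\mapsto-\cL^{-1}\cN(x,\sigma)
\]
maps the ball into itself and contracts with constant $O(\eta)$. Its fixed point $x(\sigma)$ solves (\ref{ric}). Through (\ref{scaled}) it defines real trims. By uniqueness, the rule is translation covariant and $x(0)=0$.

To prove locality, let $y_n=\|x_n(\sigma)-x_n(\sigma')\|$. The same two estimates give
\[
y_n\le C\sum_j3^{-|n-j|}(\eta y_j+\epsilon d_j).
\]
Convolution with $3^{-|n|}$ increases the sequence $\sum_j2^{-|n-j|}d_j$ by at most a constant factor. Since $y$ is bounded and $\eta$ is small, iteration yields
\begin{equation}
\|x_n(\sigma)-x_n(\sigma')\|\le C\epsilon\sum_j2^{-|n-j|}d_j .
\label{xloc}
\end{equation}

In Model A, Lemma 1(iii) gives $\cN_n(0,\sigma)=\epsilon(\sigma_nz+\sigma_{n-1}z^{-1})+O(\epsilon\eta)$. The leading term is the image under $\cL$ of $w=v=0$, $h=\epsilon\sigma$. As $x=-\cL^{-1}\cN(0,\sigma)+O(\epsilon\eta)$, we find $h_n=-\epsilon\sigma_n+O(\epsilon\eta)$ and $v_n=O(\epsilon\eta)$. Together with (\ref{xloc}) and the bound $\|x_n\|\le C_1\epsilon$, this proves part (a) of Theorems 1 and 2.

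\subsubsection{Wavefunctions and conductance}

The product (\ref{ansatz}) could still grow or decay slowly along the chain. Current conservation rules this out.

We use the following remark twice. If a function analytic in the annulus and continuous on its closure is odd under $z\to1/z$, it vanishes at $z=\pm1$. Its quotient by $z-1/z$ is then analytic and even. Since $|z-1/z|\ge3/2$ on the boundary circles, the maximum principle shows that this division does not increase the supremum.

Both $u(z)$ and $u(1/z)$ are annihilated by the symmetric matrix $M$. Hence the Wronskian
\[
I(z)=\sum_{i\le n<j}M_{ij}\,[u_i(1/z)u_j(z)-u_i(z)u_j(1/z)]
\]
is independent of $n$. Write $I=u_n(z)u_n(1/z)\,\omega_n(z)$. The function $\omega_n$ is odd, and it involves only the ratios $u_i/u_n$. By (\ref{K}) and $\|x_i\|=O(\epsilon)$, we have $\omega_n=\omega^{\rm ref}+O(\epsilon)$ on the closed annulus, where $\omega^{\rm ref}=z-1/z+O(\eta)$ is its value in the reference guide. The remark now gives
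\begin{equation}
u_n(z)u_n(1/z)=\frac{\omega_0(z)}{\omega_n(z)}=1+O(\epsilon),
\label{flat}
\end{equation}
uniformly in $n$ and $z$, including $z=\pm1$.

On the unit circle $u_n(1/z)=\overline{u_n(z)}$, because the Laurent coefficients are real. So $|u_n(e^{ik})|=1+O(\epsilon)$. Setting $\Psi_k=\Psi[u(e^{ik})]$ and noting that $(Pu)_n=u_nc+O(\rho)$, we obtain part (c).

For a finite sample, (\ref{xloc}) with $\sigma'=0$ shows that $x_n$ decays exponentially. Therefore $z^{-n}u_n$ has nonzero limits as $n\to\pm\infty$. By the exponential decay of the entries of $P$, the wave $\Psi_k$ is asymptotic at each end to a multiple of the single Bloch wave of quasimomentum $k$. There is no reflected wave. Moreover $\omega_n\to\omega^{\rm ref}$ at both ends, so (\ref{flat}) shows that the two limits have equal modulus. Thus
\begin{equation}
\mathsf r=0,\qquad \tau=\exp\sum_{n\in\mathbb Z}w_n(e^{ik}),\qquad|\tau|=1 .
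\end{equation}
This proves part (d). The disorder appears in the scattering data only through the phase of $\tau$.

\subsubsection{Green function and spectrum}

It remains to exclude localized states and spectrum outside $\cB$. Define
\[
G_{nj}(z)=\begin{cases}u_n(z)/u_j(z),&n\ge j,\\ u_n(1/z)/u_j(1/z),&n\le j.\end{cases}
\]
For $2/3\le|z|\le1$, the values $w_i(z^{\pm1})$ differ from those at the radial projection on the unit circle by $O(\epsilon(1-|z|))$. Together with (\ref{flat}), this gives
\begin{equation}
|G_{nj}(z)|\le2|z|^{|n-j|/2}.
\label{G}
\end{equation}

Subtracting the exact solution $u(z)/u_j(z)$ from column $j$ of $G$, we find for $n\ge j$
\[
(MG)_{nj}=\sum_{i<j}M_{ni}\left[\frac{u_i(1/z)}{u_j(1/z)}-\frac{u_i(z)}{u_j(z)}\right].
\]
For $n<j$ the same formula holds with the sum over $i>j$ and the opposite sign. These entries are odd under $z\to1/z$. The term with $n=j$, $i=j-1$ equals $z-1/z+O(\eta)$, and all other terms have $|n-i|\ge2$. By (\ref{K}), on the closed annulus,
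\[
(MG)_{nj}=(z-1/z)\delta_{nj}+O(\eta\,4^{-|n-j|}).
\]
Our remark on odd functions gives $MG=(z-1/z)(1+Q)$, with $Q(1/z)=Q(z)$ and $|Q_{nj}|\le C\eta4^{-|n-j|}$. So $1+Q$ is invertible on $\ell^1$ and $\ell^2$, and for $2/3\le|z|\le1$, $z\ne\pm1$,
\begin{equation}
\Gamma(z)=\frac{G(1+Q)^{-1}}{z-1/z}\quad\text{satisfies}\quad M\Gamma=1,\qquad
\|\Gamma\|_{\ell^1\to\ell^\infty}\le\frac{C}{|z-1/z|}.
\label{Gamma}
\end{equation}
For $|z|<1$, (\ref{G}) makes $\Gamma$ bounded on $\ell^2$. Since $M^T=M$, it is then the inverse of $M$.

\emph{Location of the spectrum.} By Lemma 1(i) we need only consider $|\lambda|<\Lambda$. If $\lambda$ is at distance at least $1/10$ from $[-2,2]$, then $M$ is an $O(\eta)$ perturbation of the free chain, whose inverse has norm at most $10$. So $M$ is invertible. For the remaining $\lambda$ we apply Rouch\'e's theorem to $g$ on the image of $|z|=2/3$, an ellipse at distance $1/6$ from $[-2,2]$. It shows that $\lambda=\lambda(z)$ for some $2/3<|z|\le1$. If the energy is outside $\cB$, then $|z|<1$ and $M$ is again invertible. Conversely, long truncations of $u(e^{ik})$ are approximate null vectors of $M$ by (\ref{flat}), so all of $\cB$ is spectrum.

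\emph{Absolute continuity.} Insert (\ref{Gamma}) in (\ref{res}), and use $|z-1/z|^2=|\mu^2-4|$ for $\mu=z+1/z$. For nonreal $E$ near $\cB$ we obtain
\[
\Big|\int\xi\,(H-E)^{-1}\xi\Big|\le C_{\xi,L}\,{\rm dist}\big(E,\{E(0),E(\pi)\}\big)^{-1/2}.
\]
By Stone's formula, the spectral measure of $\xi$ has a locally bounded density inside $\cB$. It has no atom at an edge, since an atom would produce a first-order singularity. The functions $\xi$ span a dense subspace, so the spectrum is purely absolutely continuous.

\emph{Multiplicity.} The two boundary values of $M^{-1}$ at $E(k)$ are $\Gamma(z)$ and $\Gamma(1/z)$ with $z=e^{ik}$. Their difference is $[G(z)+G(1/z)](1+Q)^{-1}/(z-1/z)$, and
\[
G_{nj}(z)+G_{nj}(1/z)=\frac{u_n(z)}{u_j(z)}+\frac{u_n(1/z)}{u_j(1/z)} .
\]
The sequences $u(z)$ and $u(1/z)$ are independent because $I\ne0$, and hence so are their entrywise reciprocals. The difference is thus a symmetric matrix of rank two whose range is spanned by $u(z)$ and $u(1/z)$. By (\ref{res}), the spectral density is a nondegenerate form in the two independent functionals $\int\xi\,\Psi_{\pm k}$. The multiplicity is two. This proves part (b) and completes the proof of Theorems 1 and 2.

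\subsubsection{Departures from the exact trims}

We finally prove Theorem 3. Let $M+M'$ be the matrix of the guide actually built. By Lemma 1(ii) and Cauchy's estimate, $\sum_{n,j}|M'_{nj}|\le CD$. If $D/\sin k$ is small enough, (\ref{Gamma}) shows that the Lippmann--Schwinger equation
\[
u'=u-\Gamma(z)M'u',\qquad z=e^{ik},
\]
has a bounded solution, with $\sup_n|u'_n-u_n|\le CD/\sin k$. It satisfies $(M+M')u'=0$.

For $b\in\ell^1$ we have
\[
(Gb)_n=u_n(z)\sum_{j\le n}\frac{b_j}{u_j(z)}+u_n(1/z)\sum_{j>n}\frac{b_j}{u_j(1/z)} .
\]
This is asymptotic to a multiple of $z^{|n|}$ at each end. So $u'-u$ is outgoing, $u'$ is the scattering solution, and $|\mathsf r|\le CD/\sin k$. This proves part (a).

For part (b), let $M$ be the matrix of the staircase, for which $u_n=z^n$ and $G_{nj}=z^{|n-j|}$. Let $M+M'$ be that of the untrimmed guide whose only U arm is arm $0$. By Lemma 1, $M'$ equals $\epsilon(|0\rangle\langle1|+|1\rangle\langle0|)$ up to entries whose absolute values sum to $O(\epsilon\eta)$. The same equation gives
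\[
\mathsf r=-\frac{1}{z-1/z}\sum_jz^j\,[(1+Q)^{-1}M'u']_j=-\frac{2\epsilon z}{z-1/z}\,[1+O_k(\eta)] .
\]
Hence $|\mathsf r|^2=\epsilon^2[1+O_k(\eta)]/\sin^2k$, as claimed.

\section{Summary and outlook}

We have shown that a hollow, lossless and reciprocal guide can follow an arbitrary sequence of turns and still have exactly the lowest band of a periodic guide, with no backscattering at any energy in it. The approximate immunity of [\onlinecite{source}] arises because the orientation of a corner is felt only by the second and higher even modes of an arm. The residual scattering is nonzero, and two trims per cell cancel it to all orders. The same construction works for junctions of different shapes with a common resonance.

The results have definite limits. We have not computed $L_0$, so we do not claim that it covers the arm lengths simulated in [\onlinecite{source}]. The trims require knowledge of the turns and do not protect against unknown fabrication errors. Theorem 3 bounds the effect of such errors in the two trimmed parameters. Nothing is asserted above the threshold.

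It would be useful to know how far the trims can be continued toward short arms, where the band is wider. Another open question is whether finitely many trims per cell suffice when several bands overlap, or in two-dimensional networks of crossed guides.

\begin{thebibliography}{99}

\bibitem{anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).

\bibitem{hu} Y. Hu {\it et al.}, {\it Absence of universal backscattering immunity in reciprocal photonic waveguides}, arXiv:2610.02758.

\bibitem{source} E. Sadurn\'i and J. A. M\'endez-Berm\'udez, {\it Photonic structures with disorder immunity}, arXiv:1302.5835.

\bibitem{schult} R. L. Schult, D. G. Ravenhall, and H. W. Wyld, Phys. Rev. B {\bf 39}, 5476 (1989).

\bibitem{exner} P. Exner, P. \v{S}eba, and P. \v{S}\v{t}ov\'i\v{c}ek, Czech. J. Phys. B {\bf 39}, 1181 (1989).

\bibitem{twobends} S. A. Nazarov, K. Ruotsalainen, and P. Uusitalo, J. Math. Phys. {\bf 56}, 021505 (2015).

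\bibitem{dimer} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. {\bf 65}, 88 (1990).

\bibitem{narayan} O. Narayan, H. Mathur, and R. Montgomery, {\it Evading Anderson localization in a one-dimensional conductor with correlated disorder}, arXiv:2007.00206.

\bibitem{ik} F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. {\bf 82}, 4062 (1999).

\bibitem{im} F. M. Izrailev and N. M. Makarov, {\it Anomalous transmission in waveguides with correlated disorder in surface profiles}, arXiv:1110.1305.

\bibitem{tessieri} L. Tessieri, J. Phys. A {\bf 35}, 9585 (2002).

\bibitem{vanoni} C. Vanoni, J. Karcher, M. C. Rechtsman, B. L. Altshuler, P. J. Steinhardt, and S. Torquato, {\it Effective delocalization in the one-dimensional Anderson model with stealthy disorder}, arXiv:2509.13502.

\bibitem{yuan} S. Yuan, C. Vanoni, and S. Torquato, {\it Quantum transmission in 1D disordered stealthy hyperuniform Kronig--Penney-like models}, arXiv:2610.02501.

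\bibitem{bbn} A.-S. Bonnet-Ben Dhia and S. A. Nazarov, Acoust. Phys. {\bf 59}, 633 (2013); A.-S. Bonnet-Ben Dhia, E. Lun\'eville, Y. Mbeutcha, and S. A. Nazarov, Math. Methods Appl. Sci. {\bf 40}, 335 (2017).

\bibitem{horodynski} M. Horodynski, M. K\"uhmayer, C. Ferise, S. Rotter, and M. Davy, Nature {\bf 607}, 281 (2022).

\bibitem{zhumabay} Z. Zhumabay, C. Ferise, V. Pagneux, S. Rotter, and M. Davy, {\it Inverse design of mirror-symmetric disordered systems for broadband perfect transmission}, arXiv:2505.01220.

\bibitem{kay} I. Kay and H. E. Moses, J. Appl. Phys. {\bf 27}, 1503 (1956).

\bibitem{king} C. G. King, S. A. R. Horsley, and T. G. Philbin, Phys. Rev. Lett. {\bf 118}, 163201 (2017).

\bibitem{roberts} D. A. Roberts, M. Rahm, J. B. Pendry, and D. R. Smith, Appl. Phys. Lett. {\bf 93}, 251111 (2008).

\bibitem{pal} B. Pal, S. K. Maiti, and A. Chakrabarti, {\it Complete absence of localization in a family of disordered lattices}, arXiv:1210.4267.

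\bibitem{kirsch} W. Kirsch and M. Krishna, {\it Quantum lattice wave guides with randomness: localisation and delocalisation}, arXiv:2006.13686.

\bibitem{rivera} E. Rivera-Moci\~nos and E. Sadurn\'i, {\it Inverse lattice design and its application to bent waveguides}, arXiv:1506.03876.

\bibitem{niko} G. M. Nikolopoulos, {\it Transfer of optical signals around bends in two-dimensional linear photonic networks}, arXiv:1411.3536.

\bibitem{moser} J. Moser, Math. Ann. {\bf 169}, 136 (1967).

\bibitem{henrot} A. Henrot, {\it Extremum Problems for Eigenvalues of Elliptic Operators} (Birkh\"auser, Basel, 2006).

\bibitem{feshbach} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958).

\end{thebibliography}
\end{document}
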